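# The centers of the quantum queer superalgebra and of its loop analogue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savage and Liu–Molev–Zhang constructed central elements of the quantum queer superalgebra $U_q(\mathfrak q_n)$, and the latter authors also did so for the loop superalgebra $U_q(\widehat{\mathfrak q}_n)$. We determine both centers, for every $n$ and every $q$ that is not a root of unity. For $U_q(\mathfrak q_n)$ we prove a Harish-Chandra isomorphism and Savage's generation conjecture. For $U_q(\widehat{\mathfrak q}_n)$ we show that the known central elements generate the center freely. We compute their images under the evaluation map and their eigenvalues. We also determine the center of the reflection equation subalgebra, which is strictly larger than was expected.

## 1. Introduction

### 1.1. Definitions

Throughout, $q\in\mathbb C^\times$ is not a root of unity and $\varepsilon=q-q^{-1}$. Tensor products obey the sign rule, and $Z(\cdot)$ is the center in the super sense.

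Matrix indices run over $\{\pm1,\dots,\pm n\}$. The space $V=\mathbb C^{n|n}$ has a basis with parities $\bar i$ given by $(-1)^{\bar i}=s_i:=\operatorname{sgn}i$. Put $\operatorname{str}E_{ij}=s_i\delta_{ij}$, $\varphi(i,j)=s_j\delta_{|i|,|j|}$, and
$$P=\sum s_jE_{ij}\otimes E_{ji},\qquad J=\sum s_iE_{i,-i},\qquad D=\sum q^{-2|i|}E_{ii}.$$
The $R$-matrices of Olshanski [O] and Jones–Nazarov [JN] are
$$S=\sum q^{\varphi(i,j)}E_{ii}\otimes E_{jj}+\varepsilon\sum_{i>j}s_j(E_{ij}+E_{-i,-j})\otimes E_{ji},\qquad S(u,v)=S+\frac{\varepsilon uP}{v-u}+\frac{\varepsilon PJ_1J_2}{uv-1}.$$

The superalgebra $U=U_q(\mathfrak q_n)$ of [O] is generated by the entries of the even matrix $L=\sum_{i\le j}L_{ij}\otimes E_{ij}$, subject to
$$L_1L_2S=SL_2L_1,\qquad L_{ii}L_{-i,-i}=1.$$
The superalgebra $\widehat U=U_q(\widehat{\mathfrak q}_n)$ of Chen–Guay [CG] is generated by the coefficients of the even matrix $L(u)=\sum_{r\ge0}\sum_{i,j}L_{ij}^{(r)}u^{-r}\otimes E_{ij}$, subject to
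$$L_1(u)L_2(v)S(u,v)=S(u,v)L_2(v)L_1(u),\qquad L^{(0)}_{ii}L^{(0)}_{-i,-i}=1,\qquad L^{(0)}_{ij}=0\ \ (i>j).\tag{1.1}$$
The matrix $L(u)$ is that of [LMZ]; we have absorbed their signs $(-1)^{\bar i\bar j+\bar j}$ into the generators. The coproduct is $L(u)\mapsto L^{[1]}(u)L^{[2]}(u)$, and $L\mapsto L^{(0)}$ embeds $U$ in $\widehat U$.

For $1\le a\le n$ put
$$K_a=L_{aa},\qquad x_a=K_a^2,\qquad K=K_1\cdots K_n,\qquad \bar L=JLJ,\qquad M=L\bar L^{-1}.$$
The *reflection equation subalgebra* $U^\circ\subset U$ is generated by the entries of $M$.

### 1.2. Previous results

We use the following known facts.

**(K1)** [JN] $S_{12}(u,v)S_{13}(u,w)S_{23}(v,w)=S_{23}(v,w)S_{13}(u,w)S_{12}(u,v)$.

**(K2)** [LMZ, Theorem 2.1] The map $\operatorname{ev}:L(u)\mapsto L+\bar Lu^{-1}$ is a homomorphism $\widehat U\to U$.

**(K3)** [LMZ, Theorem 4.1, its proof, and Remark 4.3] One has $L_2M_1L_2^{-1}=S^{-1}M_1S$. The elements $K$,
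$$c_k=\operatorname{str}DM^k\qquad\text{and}\qquad c_k'=\operatorname{str}D^{-1}(L^{-1}\bar L)^k\qquad(k\ge1)$$
are central in $U$. The elements $K$ and $c'_k$ are due to Savage [Sa].

**(K4)** [LMZ, Theorem 5.1 and Remark 5.3] There is a series $z(u)=\sum z_ru^{-r}$ with coefficients in $Z(\widehat U)$ such that
$$L(u)^tD(L(u)^{-1})^t=z(u)D,\qquad (L(u)^{-1})^tD^{-1}L(u)^t=z(u)D^{-1},$$
where $E_{ij}^t=(-1)^{\bar i\bar j+\bar j}E_{ji}$.

Savage pointed out that the Harish-Chandra theorem for $U$ is open, and conjectured that $K^{\pm1}$ and the $c'_k$ generate $Z(U)$. Liu, Molev and Zhang expected the $c_k$ to generate $Z(U^\circ)$. They also expected $\operatorname{ev}z(u)$ to be related to the $c_k$, and showed this for $n=1$. To our knowledge these questions have remained open, and $Z(\widehat U)$ has not been determined.

The centers of several related algebras are known:

- $U(\mathfrak q_n)$, by Sergeev [Se], with an eigenvalue formula of Grigoryev and Nazarov (see [DP]);
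- the queer Yangian, by Nazarov [N];
- quantum superalgebras of basic type, treated in [LWY];
- the reflection equation subalgebra of $U_q(\mathfrak{gl}_{M|N})$ for indeterminate $q$ [LLZ];
- the finite-dimensional queer $q$-Schur superalgebras [LY].

### 1.3. New results

Let $\chi:Z(U)\to\mathcal T=\mathbb C[K_1^{\pm1},\dots,K_n^{\pm1}]$ be the Harish-Chandra homomorphism, which records eigenvalues on highest weight modules (§4). Put
$$\Lambda_n=\{g\in\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]^{\mathfrak S_n}:\ g(t,t^{-1},x_3,\dots,x_n)\text{ is independent of }t\}.$$
The last condition is vacuous for $n\le1$.

**Theorem A.** *The map $\chi$ is an isomorphism $Z(U)\to\Lambda_n\oplus K\Lambda_n$, and*
$$Z(U)=\mathbb C[K,c_1,c_2,\dots]=\mathbb C[K,c'_1,c'_2,\dots].$$
*Thus Savage's conjecture holds, and the generator $K^{-1}$ is redundant.*

**Theorem B.** *The elements $z_1,z_2,\dots$ are algebraically independent over $\mathbb C[K^{\pm1}]$, and*
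$$Z(\widehat U)=\mathbb C[K^{\pm1}][z_1,z_2,\dots].$$

**Theorem C.** *With $\dot L(u)=u\frac{d}{du}L(u)$, one has*
$$z(u)=1-\varepsilon q^{2n+1}\operatorname{str}D\dot L(u)L(u)^{-1}=1-\varepsilon q^{-2n-1}\operatorname{str}D^{-1}L(u)^{-1}\dot L(u),\tag{1.2}$$
$$\operatorname{ev}z(u)=1+\varepsilon q^{2n+1}\sum_{k\ge1}c_k(-u)^{-k},\qquad c'_k=-q^{4n+2}c_k,\tag{1.3}$$
$$\chi(\operatorname{ev}z(u))=\prod_{a=1}^n\frac{u+u^{-1}-\omega(x_a^{-1})}{u+u^{-1}-\omega(x_a)},\qquad\text{where }\ \omega(x)=2\,\frac{qx+q^{-1}x^{-1}}{q+q^{-1}}.\tag{1.4}$$

It follows that $\operatorname{ev}$ maps $Z(\widehat U)$ onto $Z(U)$. For $n=1$, formula (1.3) is [LMZ, Example 5.4], where the supertraces are computed with the opposite sign.

**Theorem D.** *One has $Z(U^\circ)=Z(U)\cap U^\circ=\mathbb C[K^2,c_1,c_2,\dots]$, and $\chi$ maps this algebra isomorphically onto $\Lambda_n$. For every $n\ge1$, the $c_k$ alone do not generate it.*

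Some restriction on $q$ is needed: if $q^N=1$ and $n\ge2$, the non-symmetric element $K_1^N$ is central. Everything is defined over $\mathbb Q(q)$, and centers commute with field extension. So the theorems also hold over $\mathbb C(q)$, the setting of [Sa].

For Theorem B we use an associated graded algebra in which the generators $q$-commute, in the spirit of De Concini and Kac. The main step is to encode its central monomials by partitions (§7).

## 2. Relations and a PBW basis

Write $[\,\cdot\,]$ for the indicator of a condition. Since $PJ_1J_2=\sum s_jE_{-i,-j}\otimes E_{ji}$, we have
$$S=\sum_{i,j}\Big(q^{\varphi(i,j)}+\varepsilon[i<j]P+\varepsilon[i+j>0]PJ_1J_2\Big)(E_{ii}\otimes E_{jj}).\tag{2.1}$$
Put $\eta=(-1)^{(\bar i+\bar j)(\bar k+\bar l)}$ and $\theta=(-1)^{\bar i\bar j+\bar j\bar k+\bar k\bar i}$. The coefficient of $E_{ij}\otimes E_{kl}$ in (1.1) reads
$$\begin{aligned}
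&\eta\,q^{\varphi(j,l)}L_{ij}(u)L_{kl}(v)-q^{\varphi(i,k)}L_{kl}(v)L_{ij}(u)\\
&=\varepsilon\theta\Big\{\big([k<i]+\tfrac u{v-u}\big)L_{il}(v)L_{kj}(u)-\big([j<l]+\tfrac u{v-u}\big)L_{il}(u)L_{kj}(v)\Big\}\\
&\quad-\varepsilon\theta s_is_j\Big\{\big([i+k<0]+\tfrac1{uv-1}\big)L_{-i,l}(v)L_{-k,j}(u)-\big([j+l>0]+\tfrac1{uv-1}\big)L_{i,-l}(u)L_{k,-j}(v)\Big\}.
\end{aligned}\tag{2.2}$$
We expand $\frac u{v-u}=\sum_{p\ge1}u^pv^{-p}$ and $\frac1{uv-1}=\sum_{p\ge1}(uv)^{-p}$. The relations of $U$ are obtained by deleting the fractions and the arguments $u,v$.

Taking $k=l=a>0$ and the coefficient of $v^0$ gives
$$K_aL_{ij}(u)K_a^{-1}=q^{\delta_{a,|j|}-\delta_{a,|i|}}L_{ij}(u).$$
So both algebras are graded by weights, with $\operatorname{wt}L^{(r)}_{ij}=\epsilon_{|j|}-\epsilon_{|i|}$. Central elements have weight $0$, and $K$ is central in $\widehat U$.

Put $\hat i=i-s_i/2$; these are $2n$ consecutive half-integers. For $\beta=(i,j,r)$ write $L_\beta=L_{ij}^{(r)}$, and define the *height*
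$$h_\beta=2nr+\hat j-\hat i.$$
The generators not set to zero in (1.1) are exactly those with $h_\beta\ge0$. Those of height $0$ are the $K_a^{\pm1}$. Define
$$\deg L_\beta=(r,\ h_\beta,\ -h_\beta^2)\in\mathbb Z^3,$$
extend this additively to words in the generators, and order $\mathbb Z^3$ lexicographically. We call the first component the *loop degree*. The degrees of words are well ordered, since they have the form $(r,h,-e)$ with $r,h\ge0$ and $0\le e\le h^2$.

**Lemma 2.1.** *Let $\beta=(i,j,r)$ and $\gamma=(k,l,r')$ satisfy $h_\beta\ge h_\gamma\ge0$. Modulo words of smaller degree,*
$$L_\beta L_\gamma=\eta\,q^{\varphi(i,k)-\varphi(j,l)}L_\gamma L_\beta,\qquad\text{and}\qquad L_\beta^2=0\ \text{ if }L_\beta\text{ is odd}.$$

*Proof.* Take the coefficient of $u^{-r}v^{-r'}$ in (2.2). In the last line, the terms coming from $1/(uv-1)$ have smaller loop degree. The other terms of that line have the same loop degree, and their total height is smaller by $-2(\hat i+\hat k)>0$ or by $2(\hat j+\hat l)>0$.

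The middle line contributes two kinds of words:

- $L_{il}^{(r'-p)}L_{kj}^{(r+p)}$, with $p\ge1$, or with $p=0$ and $k<i$;
- $L_{il}^{(r+p)}L_{kj}^{(r'-p)}$, with $p\ge1$, or with $p=0$ and $j<l$.

In each case the loop degree is unchanged, and the two heights are $h_\beta+t$ and $h_\gamma-t$ for some $t>0$. The sum of their squares exceeds $h_\beta^2+h_\gamma^2$, so the degree is smaller.

For odd $L_\beta=L_\gamma$, the left side of (2.2) gives $-(q+q^{-1})L_\beta^2$. ∎

Fix any total order on the generators of positive height. A *monomial* is an ordered product $K_1^{b_1}\cdots K_n^{b_n}\prod L_\beta^{m_\beta}$, with $b_a\in\mathbb Z$, $m_\beta\ge0$, and $m_\beta\le1$ for odd $L_\beta$.

**Proposition 2.2.** *The monomials form a basis of $\widehat U$, and those of loop degree $0$ form a basis of $U$. Every word is a combination of monomials of no greater degree.*

The PBW theorem for $U$ is due to Olshanski. We include a proof because we need it for both algebras, for numerical $q$, and with the degree bound. The use of tensor products of vector representations follows [N].

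*Proof.* Define the algebras over $R=\mathbb C[\mathsf q^{\pm1},(\mathsf q+\mathsf q^{-1})^{-1}]$, with $\mathsf q$ an indeterminate. Lemma 2.1 holds over $R$. Induction on the degree gives spanning and the degree bound. It remains to prove independence in $\widehat U$ over $R$, since we may then specialize $\mathsf q$ to $q$.

Put $\mathsf q=e^\hbar$ and $\mathcal A=(\operatorname{End}V)[w^{\pm1}]$. By (K1), $L(u)\mapsto S(w,u)$ defines a homomorphism to $\mathcal A[[\hbar]]$. It sends $K_a$ to $\mathsf q^{H_a}$ and each $L_\beta$ of positive height to $\varepsilon X_\beta$, where
$$H_a=E_{aa}+E_{-a,-a},\qquad X_{(i,j,r)}=s_i(E_{ji}w^r+E_{-j,-i}w^{-r}).$$
These elements of $\mathcal A$ are linearly independent. The coproduct gives homomorphisms to $\mathcal A^{\otimes N}[[\hbar]]$. Modulo $\hbar$, the images of $(K_a-1)/\hbar$ and $L_\beta/2\hbar$ are $\sum_pH_a^{[p]}$ and $\sum_pX_\beta^{[p]}$.

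Suppose the monomials satisfy a nontrivial relation. Multiply it by a power of $K$ to make all $b_a\ge0$, rewrite it in these rescaled generators, and take the lowest order in $\hbar$. By the classical PBW theorem we obtain a nonzero element $Y$ of the enveloping algebra of the Lie superalgebra $\mathcal A$ whose image in every $\mathcal A^{\otimes N}$ is zero.

Write $\mathcal A=\mathbb C\mathbf 1\oplus\mathcal A'$ and $Y=\sum g_y(\mathbf 1)\,y$. Here the $g_y$ are polynomials, and the $y$ are ordered monomials in a homogeneous basis of $\mathcal A'$. Let $d$ be the largest length of a $y$ that occurs. The component of the image of $Y$ in $\mathcal A'^{\otimes d}\otimes\mathbf 1^{\otimes(N-d)}$ is $\sum_{|y|=d}g_y(N)\operatorname{Sym}(y)$, where $\operatorname{Sym}$ denotes supersymmetrization. This is nonzero for large $N$, a contradiction. ∎

## 3. Proof of (1.2) and (1.3)

Write $L(u)=\sum a\otimes x$ and $L(u)^{-1}=\sum b\otimes y$. Since $t$ is a super anti-automorphism, the first identity in (K4) says that $\sum ab\otimes yDx=z(u)\otimes D$. The second identity can be rewritten in the same way. By cyclicity of the supertrace, for all $X\in\operatorname{End}V$,
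$$\operatorname{str}DL(u)XL(u)^{-1}=z(u)\operatorname{str}DX,\qquad \operatorname{str}D^{-1}L(u)^{-1}XL(u)=z(u)\operatorname{str}D^{-1}X.\tag{3.1}$$
By linearity this also holds when $X$ has entries in another tensor factor. In particular, the coproduct of $z(u)$ is $z(u)\otimes z(u)$.

Relation (1.1) gives
$$L_1(v)\,PS(u,v)\,L_1(u)^{-1}=L_2(u)^{-1}\,PS(u,v)\,L_2(v).$$
Multiply by $v-u$, differentiate in $v$, and set $v=u$. With $T=PS+\varepsilon J_1J_2/(u^2-1)$, we get
$$L_1(u)TL_1(u)^{-1}+\varepsilon\dot L_1(u)L_1(u)^{-1}=L_2(u)^{-1}TL_2(u)+\varepsilon L_2(u)^{-1}\dot L_2(u).\tag{3.2}$$

Put $o=E_{nn}+E_{-n,-n}$ and $\iota=1-o$. We claim that
$$\operatorname{str}_1D_1T=q^{-2n-1},\qquad \operatorname{str}_2D_2^{-1}T=q^{2n+1},\qquad \operatorname{str}_1D_1\iota_1T=q^{1-2n}\iota.\tag{3.3}$$
Let $d_i=q^{-2|i|}$. The terms containing $J_1J_2$ do not contribute. By (2.1), the first two matrices are diagonal, with $j$-th entries
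$$d_jq^{s_j}+\varepsilon\sum_{i<j}s_id_i\qquad\text{and}\qquad d_j^{-1}q^{s_j}+\varepsilon\sum_{i>j}s_id_i^{-1}.$$
These are independent of $j$, because $q^{s_j}-\varepsilon s_j=q^{-s_j}$ and $d_{j'}q^{s_{j'}}=d_jq^{-s_j}$ for consecutive indices $j<j'$. Evaluating at $j=-n$ and at $j=n$, respectively, gives the first two formulas. The third is the first formula in rank $n-1$, together with $\operatorname{str}D\iota=0$.

Now apply $\operatorname{str}_1D_1$, respectively $\operatorname{str}_2D_2^{-1}$, to (3.2). Using (3.1), (3.3) and $\operatorname{str}D^{\pm1}=0$, we obtain the two formulas (1.2).

For $\mathsf L=L+\bar Lu^{-1}$ we have
$$\dot{\mathsf L}\mathsf L^{-1}=\sum_{k\ge1}(-u)^{-k}M^{-k},\qquad \mathsf L^{-1}\dot{\mathsf L}=\sum_{k\ge1}(-u)^{-k}(L^{-1}\bar L)^k.$$
Since $J^2=-1$, we have $M^{-1}=JMJ^{-1}$. Conjugation by the odd matrix $J$ fixes $D$ and changes the sign of the supertrace of an even matrix. Hence $\operatorname{str}DM^{-k}=-c_k$, and (1.3) follows from (1.2). ∎

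Formula (1.2) is of Liouville type. A Liouville formula was used in [JLM] to compute the eigenvalues of the analogous elements of $U_q(\mathfrak{gl}_n)$.

## 4. The Harish-Chandra homomorphism and the proof of (1.4)

We set up the highest weight theory that we need; compare [GJKK]. Call $L_{ij}\in U$ *raising* if $|i|>|j|$ and *lowering* if $|i|<|j|$. Each root $\epsilon_a-\epsilon_b$ is the weight of exactly one even and one odd generator.

The remaining generators are the $K_a^{\pm1}$ and $\kappa_a=L_{-a,a}$. They generate a subalgebra $\mathcal H$, in which $\mathcal T$ is central and, by (2.2),
$$\kappa_a\kappa_b=-\kappa_b\kappa_a\quad(a\ne b),\qquad \kappa_a^2=\frac{\varepsilon}{q+q^{-1}}(x_a-x_a^{-1}).$$
The supercommutator with $\kappa_a$ acts on $\mathcal H$ as $2\kappa_a^2\,\partial/\partial\kappa_a$. Hence $Z(\mathcal H)=\mathcal T$.

Order the generators so that the lowering ones come first, then the $\kappa_a$, then the raising ones. Let $I$ be the span of the monomials that contain a raising generator. Let $Q_+$ be the monoid generated by the $\alpha_a=\epsilon_a-\epsilon_{a+1}$, and let $U_0$ be the weight zero part of $U$. Clearly $I$ contains every weight vector whose weight is not in $-Q_+$.

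**Lemma 4.1.** *$I$ is the left ideal generated by the raising generators, and $IU_0\subset I$.*

*Proof.* We show that $ye\in I$ for every monomial $y$ and raising generator $e$, by induction on $\deg y+\deg e$. Write $y=y'y^+$, where $y^+$ is the raising part of $y$. By §2, $y^+e$ is a multiple of a nonempty monomial in the raising generators, plus monomials of smaller degree. The first term contributes an element of $I$. The other monomials have positive weight, so they have the form $y''e'$ with $e'$ raising. Expand $y'y''$ in monomials and apply the induction hypothesis.

The second claim follows, since $eU_0$ has positive weight. ∎

Thus $U_0=\mathcal H\oplus(I\cap U_0)$, and the projection $\chi:U_0\to\mathcal H$ is an algebra homomorphism. It maps $Z(U)$ into $Z(\mathcal H)=\mathcal T$.

**Proof of (1.4).** Put $\mathsf z=\operatorname{ev}z(u)$. First let $n=1$. In the sign convention of [LMZ], where even matrices multiply by the usual rule,
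$$\mathsf L=\begin{pmatrix}K^{-1}-Ku^{-1}&\kappa_1\\ \kappa_1u^{-1}&K-K^{-1}u^{-1}\end{pmatrix}.$$
The entries commute, so (3.1) and Cramer's rule give
$$\mathsf z=\operatorname{str}\mathsf LE_{11}\mathsf L^{-1}=\frac{u+u^{-1}-(x_1+x_1^{-1}-\kappa_1^2)}{u+u^{-1}-(x_1+x_1^{-1}+\kappa_1^2)}.$$
This is (1.4), because $x_1+x_1^{-1}\pm\kappa_1^2=\omega(x_1^{\pm1})$.

Now let $n\ge2$. By (2.2), the blocks $A=\iota\mathsf L\iota$ and $C=o\mathsf Lo$ are the matrices $\mathsf L$ of subalgebras $U_q(\mathfrak q_{n-1})$ and $U_q(\mathfrak q_1)$. These embeddings are compatible with $\chi$. Let $\mathsf z_A,\mathsf z_C$ be the corresponding series, and let $A^{-1},C^{-1}$ be the inverses within the blocks. It suffices to prove that $\chi(\mathsf z)=\mathsf z_C\,\chi(\mathsf z_A)$.

Write $\equiv$ for entrywise congruence modulo $I$. By Lemma 4.1, a congruence may be multiplied on the left by any matrix, and on the right by a matrix with entries of weight $0$.

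The entries of $o\mathsf L^{-1}\iota$ have positive weight, so $o\mathsf L^{-1}\iota\equiv0$. Hence $\iota=\iota\mathsf L\mathsf L^{-1}\iota\equiv A\,\iota\mathsf L^{-1}\iota$, and so
$$\mathsf L^{-1}\iota\equiv A^{-1}.$$

Apply $\operatorname{ev}$ to (3.2), multiply on the left and on the right by $\iota_1o_2$, and apply $\operatorname{str}_1D_1$. By (2.1), $o_2To_2$ commutes with $\iota_1$. So the left side is congruent to
$$\operatorname{str}_1\big(D_1A_1\,o_2To_2\,A_1^{-1}\big)+\varepsilon\operatorname{str}(D\dot AA^{-1})\,o.$$
The first term equals $\mathsf z_A\,o(\operatorname{str}_1D_1\iota_1T)o=0$, by (3.1) and (3.3). The second equals $q^{1-2n}(1-\mathsf z_A)o$, by (1.2) in rank $n-1$. By (3.3), the right side equals
$$q^{1-2n}\,o\mathsf L^{-1}\iota\mathsf Lo=q^{1-2n}(o-o\mathsf L^{-1}C).$$

Comparing the two sides gives $o\mathsf L^{-1}C\equiv\mathsf z_Ao\equiv\chi(\mathsf z_A)o$. Since $\mathcal T$ commutes with $U_0$, it follows that
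$$o\mathsf L^{-1}\equiv o\mathsf L^{-1}o\equiv C^{-1}\chi(\mathsf z_A).$$
Finally, (3.1) with $X=E_{nn}$ gives
$$\mathsf z=q^{2n}\operatorname{str}D\mathsf LE_{nn}\mathsf L^{-1}\equiv\operatorname{str}(CE_{nn}C^{-1})\,\chi(\mathsf z_A)=\mathsf z_C\,\chi(\mathsf z_A).$$
This completes the proof of Theorem C. ∎

Put
$$\pi_k=\sum_a(x_a^k-x_a^{-k}),\qquad \Gamma_n=\mathbb C[\pi_1,\pi_2,\dots].$$

**Corollary 4.2.** *In any number of variables, the coefficient of $u^{-k}$ ($k\ge1$) in the product (1.4) is a nonzero multiple of $\pi_k$ plus a polynomial in $\pi_1,\dots,\pi_{k-1}$. Hence $\chi(\mathbb C[c_1,c_2,\dots])=\Gamma_n$.*

*Proof.* The logarithm of the product is
$$\sum_{k\ge1}\frac{(u+u^{-1})^{-k}}k\sum_a\big(\omega(x_a)^k-\omega(x_a^{-1})^k\big).$$
The inner sum is a linear combination of $\pi_1,\dots,\pi_k$. The coefficient of $\pi_k$ in it is $2^k(q^k-q^{-k})/(q+q^{-1})^k\ne0$. Now use (1.3). ∎

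## 5. Generators of $\Lambda_n$

The ring $\Lambda_n$ also occurs as the complexified supercharacter ring of the periplectic supergroup [IRS]. The inductive scheme below, and the use of expansions at both $0$ and $\infty$, are modelled on the treatment of $\mathfrak{gl}_{m|n}$ in [SV]. Put $\Delta=x_1\cdots x_n=K^2$.

**Proposition 5.1.** *For $n\ge1$ one has $\Lambda_n=\Gamma_n[\Delta]$ and $\Delta\notin\Gamma_n$.*

*Proof.* All $\pi_k$ vanish at $x=(\pm1,1,\dots,1)$, where $\Delta=\pm1$. So $\Delta\notin\Gamma_n$.

Let $\mathcal B_n=\Gamma_n[\Delta^{\pm1}]$, which is contained in $\Lambda_n$. Consider
$$G(y)=\prod_a\frac{x_ay-1}{y-x_a}.$$
We have $G(1)=(-1)^n$ and $G(-1)=1$. The expansions of $G$ at $0$ and at $\infty$ are
$$G_0=\Delta^{-1}\exp\Big(-\sum_{k\ge1}\frac{\pi_ky^k}k\Big),\qquad G_\infty=\Delta\exp\Big(\sum_{k\ge1}\frac{\pi_ky^{-k}}k\Big).$$

*Step 1: residues.* For $k\in\mathbb Z$, the residues of $y^kG(y)\,dy/(y^2-1)$ at $0,\infty,1,-1$ lie in $\mathcal B_n$. By the residue theorem,
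$$\sum_a\rho_ax_a^k\in\mathcal B_n,\qquad\text{where }\ \rho_a=\prod_{b\ne a}\frac{x_ax_b-1}{x_a-x_b}.$$
For $g\in\mathcal B_{n-1}$, let $g^{(a)}$ be its value on the variables other than $x_a$. Then $\pi_k^{(a)}=\pi_k-x_a^k+x_a^{-k}$ and $\Delta^{(a)}=\Delta x_a^{-1}$. So $g^{(a)}$ is a Laurent polynomial in $x_a$ whose coefficients lie in $\mathcal B_n$ and do not depend on $a$. Therefore $\sum_a\rho_ax_a^kg^{(a)}\in\mathcal B_n$.

By induction on $n$, grouping the terms according to $w(1)$, we obtain
$$R_\mu:=\sum_{w\in\mathfrak S_n}w\Big(x^\mu\prod_{a<b}\frac{x_ax_b-1}{x_a-x_b}\Big)\in\mathcal B_n\qquad(\mu\in\mathbb Z^n).$$
By the bialternant formula, the $R_\mu$ span $\prod_{a<b}(x_ax_b-1)\cdot\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]^{\mathfrak S_n}$.

*Step 2: $\Lambda_n=\mathcal B_n$.* This is clear for $n=0,1$. For $n\ge2$, the substitution $(x_1,x_2)=(t,t^{-1})$ maps $\Lambda_n$ to $\Lambda_{n-2}$, and it maps $\mathcal B_n$ onto $\mathcal B_{n-2}$. The latter equals $\Lambda_{n-2}$ by induction. An element of the kernel is symmetric and divisible by $x_1x_2-1$, hence by $\prod_{a<b}(x_ax_b-1)$. It lies in $\mathcal B_n$ by Step 1.

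*Step 3: $\Delta^{-1}\in\Gamma_n[\Delta]$.* Write $G_0-G_\infty=\sum_{k\in\mathbb Z}g_ky^k$. By partial fractions, $g_k=\sum_ar_ax_a^{-k}$ with $r_a$ independent of $k$. So the matrix $(g_{p-p'})_{0\le p,p'\le n}$ has rank at most $n$.

This matrix equals $\Delta^{-1}T_0-\Delta T_\infty$, where $T_0$ is lower unitriangular, $T_\infty$ is upper unitriangular, and both have entries in $\Gamma_n$. Thus $\det(T_0-\Delta^2T_\infty)=0$, which gives $1\in\Delta^2\,\Gamma_n[\Delta]$. ∎

## 6. Proofs of Theorems A and D

For $\xi\in(\mathbb C^\times)^n$, let $\mathcal H_\xi$ be the finite-dimensional quotient of $\mathcal H$ by the relations $K_a=\xi_a$. Define the Verma module
$$\mathcal M(\xi)=(U/I)\otimes_{\mathcal H}\mathcal H_\xi,$$
with generator $v$. It is a free right $\mathcal H_\xi$-module on the monomials in the lowering generators, and it is graded by $-Q_+$. Each $c\in Z(U)$ acts on it by the scalar $\chi(c)(\xi)$.

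A nonzero vector is *singular* if all raising generators kill it. If $\mathcal M(\xi)$ has a singular vector of degree $-\nu$, then applying $c-\chi(c)\in I$ to it gives
$$\chi(c)(q^{-\nu_1}\xi_1,\dots,q^{-\nu_n}\xi_n)=\chi(c)(\xi)\qquad\text{for all }c\in Z(U).\tag{6.1}$$
By Corollary 4.2, we may take $\chi(c)=\pi_1$ here.

**Lemma 6.1.** *The map $\chi$ is injective on $Z(U)$.*

*Proof.* Suppose that $c\ne0$ is central and $\chi(c)=0$. For $\nu\in Q_+$, let $F_p^\nu$ and $E_p^\nu$ $(1\le p\le d_\nu)$ be the monomials of weights $-\nu$ and $\nu$ in the lowering and raising generators, respectively. The two families have the same size. Write
$$c=\sum_{\nu,p,p'}F_p^\nu H^\nu_{pp'}E_{p'}^\nu,\qquad H^\nu_{pp'}\in\mathcal H,$$
and choose a minimal $\nu$ with $H^\nu\ne0$.

Choose $\xi$ so that $H^\nu$ remains nonzero over $\mathcal H_\xi$, and so that (6.1) fails for $\pi_1$ and every nonzero element of $Q_+$. This excludes only countably many proper subvarieties. Then $\mathcal M(\xi)$ has no singular vectors of nonzero degree.

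Consequently, any nonzero vector $w$ of degree $-\nu$ is sent to a nonzero vector of degree $0$ by some product of raising generators. Expanding this product in monomials shows that $E_p^\nu w\ne0$ for some $p$. So the square matrix $\mathcal G=(\chi(E_p^\nu F^\nu_{p'}))$ acts injectively on $\mathcal H_\xi^{d_\nu}$. It is therefore invertible over $\mathcal H_\xi$.

On the other hand, $c$ kills every $F^\nu_{p'}v$. By the minimality of $\nu$, this says that $H^\nu\mathcal G=0$ over $\mathcal H_\xi$, a contradiction. ∎

**Lemma 6.2.** *One has $\chi(Z(U))\subset\Lambda_n\oplus K\Lambda_n$.*

*Proof.* The case $n=1$ is trivial. Fix adjacent indices $a,a+1$, and write them as $1,2$ for brevity. Put
$$e=L_{-2,-1},\qquad \bar e=L_{-2,1},\qquad f=L_{12},\qquad \bar f=L_{-1,2}.$$
Relation (2.2) gives
$$\begin{aligned}
ef-fe&=\varepsilon(K_1^{-1}K_2-K_1K_2^{-1}),& e\bar f-\bar fe&=\varepsilon(K_1^{-1}\kappa_2-K_2^{-1}\kappa_1),\\
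\bar ef-f\bar e&=\varepsilon(K_2\kappa_1-K_1\kappa_2),& \bar e\bar f+\bar f\bar e&=\varepsilon(K_1K_2-K_1^{-1}K_2^{-1}+\kappa_1\kappa_2),\\
e\bar e&=\bar ee,& (q+q^{-1})\bar e^2&=-\varepsilon e^2.
\end{aligned}$$
A vector whose degree is a multiple of $\alpha_a$ is automatically killed by all raising generators other than $e,\bar e$. Let $g\in\chi(Z(U))$.

*Symmetry.* Let $\xi_1=q^m\xi_2$ with $m\ge1$ and $\xi_1^2\xi_2^2\ne1$. The vector $w=f^{m+1}v$ is nonzero, and
$$ew=\varepsilon\sum_{p=0}^m(q^{2p-m}-q^{m-2p})f^mv=0.$$
The eigenvalues of $K_1,K_2$ on $w$ are $q^{-1}\xi_2$ and $q\xi_1$. Passing from $v$ to $w$ therefore changes the value of $\pi_1$ by
$$(q^2-1)(q^{2m}-q^{-2})\,\xi_2^2\,(1-\xi_1^{-2}\xi_2^{-2})\ne0.$$
By (6.1), $w$ is not singular, so $\bar ew\ne0$. The last two relations above show that $\bar ew$ is singular. The eigenvalues of $K_1,K_2$ on it are $\xi_2,\xi_1$. So $g(\xi)$ is unchanged when $\xi_1$ and $\xi_2$ are swapped. The points $\xi$ considered are Zariski dense and $a$ is arbitrary, so $g$ is symmetric.

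*Cancellation.* Let $(\xi_1,\xi_2)=(t,t^{-1})$ with $\delta=t^2-t^{-2}\ne0$. In $\mathcal H_\xi$ we have $\kappa_1^2+\kappa_2^2=0$. The nonzero vector
$$w=\delta\bar fv+f(t^{-1}\kappa_2-t\kappa_1)v$$
satisfies $ew=0$ and
$$\bar ew=\varepsilon\big(\delta\kappa_1\kappa_2+(t^{-1}\kappa_1-t\kappa_2)(t^{-1}\kappa_2-t\kappa_1)\big)v=0.$$
By (6.1), the Laurent polynomial $g(t,t^{-1},\xi_3,\dots,\xi_n)$ is invariant under $t\mapsto q^{-1}t$. It is therefore independent of $t$.

*Signs.* For $\sigma\in\{\pm1\}^n$, the map $L_{ij}\mapsto\sigma_{|j|}L_{ij}$ is an automorphism of $U$, by (2.2). It commutes with $\chi$ and sends $K_a$ to $\sigma_aK_a$. So $\chi(Z(U))$ is spanned by elements of the form $K_1^{b_1}\cdots K_n^{b_n}g_0(x_1,\dots,x_n)$ with $b_a\in\{0,1\}$. By symmetry, all the $b_a$ are equal. The two properties just proved then give $g_0\in\Lambda_n$. ∎

**Proof of Theorem A.** By Corollary 4.2 and Proposition 5.1,
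$$\chi(\mathbb C[K,c_1,c_2,\dots])=\Gamma_n[K]=\Lambda_n\oplus K\Lambda_n.$$
Now apply Lemmas 6.1 and 6.2. The statement about the $c'_k$ follows from (1.3). ∎

**Proof of Theorem D.** Put $N=\bar L^{-1}$. This matrix is lower triangular, with $N_{kk}=-L_{kk}$.

*The products $x_a\cdots x_n$ lie in $U^\circ$.* By (K3), the homomorphism $y\mapsto LyL^{-1}$ maps $U^\circ$ into $U^\circ\otimes\operatorname{End}V$. Hence $LyN=(LyL^{-1})M$ has entries in $U^\circ$ whenever $y\in U^\circ$.

We use descending induction on $a$, and assume that $y=x_{a+1}\cdots x_n\in U^\circ$ (with $y=1$ for $a=n$). We have $L_{ak}y=q^{-2}yL_{ak}$ for $k>a$, whereas $L_{aa}$ commutes with $y$. Therefore
$$(LyN)_{aa}-q^{-2}yM_{aa}=-(1-q^{-2})\,x_ay,$$
and so $x_ay\in U^\circ$. In particular $K^2\in U^\circ$.

*$U$ is generated by $U^\circ$ and $\mathcal T$.* We have $M_{ij}=\sum_{k\ge i,j}\pm L_{ik}N_{kj}$. Since $L_{kk}$ and $N_{kk}$ are units of $\mathcal T$, these equations recover column $k$ of $L$ and row $k$ of $N$, by descending induction on $k$.

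*Conclusion.* An element of $Z(U^\circ)$ commutes with all the products $x_a\cdots x_n$. So it has weight $0$, commutes with $\mathcal T$, and is central in $U$. Thus
$$Z(U^\circ)=Z(U)\cap U^\circ\supset\mathbb C[K^2,c_1,c_2,\dots].$$
The sign automorphisms multiply $L$ and $\bar L$ on the right by the same diagonal matrix, so they fix $M$. By Theorem A, this forces $\chi(Z(U^\circ))\subset\Lambda_n$. All the assertions now follow from Corollary 4.2, Proposition 5.1 and the injectivity of $\chi$. ∎

## 7. Proof of Theorem B

Let $\operatorname{gr}\widehat U$ be the associated graded algebra for the filtration by $\deg$. By §2 it has the monomials as a basis, and its odd generators square to zero. Note that $\varphi(i,k)+\varphi(k,i)=2s_k\delta_{ik}$. So Lemma 2.1 gives, in $\operatorname{gr}\widehat U$, for all $\beta=(i,j,r)$ and $\gamma=(k,l,r')$,
$$L_\beta L_\gamma=\eta\,q^{\Omega}L_\gamma L_\beta,\qquad \Omega=\varphi(l,j)-\varphi(k,i)+2[h_\beta>h_\gamma](s_k\delta_{ik}-s_l\delta_{jl}).\tag{7.1}$$

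Call a monomial *admissible* if it is central in $\operatorname{gr}\widehat U$. The supercommutator of a monomial $\mathbf m$ with $L_\gamma$ is a scalar multiple of $L_\gamma\mathbf m$. For fixed $\gamma$, the nonzero products $L_\gamma\mathbf m$ are linearly independent. Hence **every monomial in the top degree part of a central element of $\widehat U$ is admissible.**

**Proposition 7.1.** *Up to multiplication by powers of $K$, the number of admissible monomials of loop degree $d$ is at most the number of partitions of $d$.*

*Proof.* Let $\mathbf m=K_1^{b_1}\cdots K_n^{b_n}\prod L_\beta^{m_\beta}$ be admissible.

*Step 1: a periodic array.* Consider an infinite matrix with rows and columns indexed by $\mathbb Z+\frac12$. Assign $\beta=(i,j,r)$ to the cells
$$(\hat i+2nt,\ \hat j+2nr+2nt),\qquad t\in\mathbb Z.$$
The generators fill the cells on and above the diagonal, and the height is the column index minus the row index. Moving right along a row lists the generators with a given first index, in order of increasing height. Moving up a column does the same for a given second index.

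Write the exponents $m_\beta$ in the cells strictly above the diagonal. Let $\operatorname{arm}\gamma$ be the sum of the entries strictly to the right of a cell of $\gamma$, and let $\operatorname{leg}\gamma$ be the sum of the entries strictly above it. By (7.1), for $\gamma=(k,l,r')$, the product $\mathbf mL_\gamma$ equals $q^\Phi L_\gamma\mathbf m$ times the usual super sign, where
$$\Phi=\Psi(k,l)+2s_k\operatorname{arm}\gamma-2s_l\operatorname{leg}\gamma,$$
$$\Psi(k,l)=b_{|l|}-b_{|k|}+\sum_{\beta=(i,j,r)}m_\beta\big(\varphi(l,j)-\varphi(k,i)\big).$$

Since $q$ is not a root of unity, $\Phi=0$ unless $L_\gamma$ is odd and $m_\gamma=1$. Taking $r'$ large gives $\Psi(k,l)=0$ for all $k,l$. So the array determines $\mathbf m$ up to a power of $K$. The array satisfies two conditions:

- **(E)** At every even cell, including the diagonal cells, $\operatorname{arm}=\operatorname{leg}$.
- **(O)** At every odd cell with entry $0$, $\operatorname{arm}=\operatorname{leg}=0$.

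Cut the rows and columns at the multiples of $n$. This divides the array into $n\times n$ blocks. Each block has a *type* $(s_i,s_j)$, and a *level*, which is its distance in blocks from the diagonal. Up to periodicity there are two blocks at each level:

- at level $2e$, the even blocks of types $(+,+)$ and $(-,-)$, both with $r=e$;
- at level $2e+1$, the odd blocks of type $(-,+)$, with $r=e$, and of type $(+,-)$, with $r=e+1$.

Within a block, number the rows $p=1,\dots,n$ from the bottom and the columns $l=1,\dots,n$ from the left.

*Step 2: even blocks.* In an even block of positive level, let $m(p,l)$ be the entry and let $g(p,l)$ be the common value of arm and leg. Then
$$g(p,l-1)=g(p,l)+m(p,l)=g(p-1,l),$$
where each equality holds whenever its cells lie in the block. So there are integers $A_1\ge\dots\ge A_{2n}\ge0$ with
$$g(p,l)=A_{p+l},\qquad m(p,l)=A_{p+l-1}-A_{p+l}.$$
Here $A_1$ is defined by the second formula at $(p,l)=(1,1)$.

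The sum of the entries in row $p$ to the right of the block is $A_{n+p}$. If the block itself is included, the sum is $A_p$. The same statements hold for column $p$ and the entries above the block.

At level $0$, the same argument gives $A_{n+1}\ge\dots\ge A_{2n}\ge0$. These numbers are again the row and column sums outside the block, and they determine its off-diagonal entries.

Denote the sequences so obtained at level $2e$ by $A^e$ for type $(+,+)$, and by $B^e$ for type $(-,-)$.

*Step 3: odd blocks.* By (O), the ones in an odd block form a Young diagram in its lower left corner. Let $\nu^e$ and $\rho^e$ be the diagrams at level $2e+1$, of types $(+,-)$ and $(-,+)$ respectively. A prime denotes the transposed diagram. Comparing row and column sums gives, for $1\le p\le n$,
$$A^e_{n+p}=\nu^e_p+A_p^{e+1},\qquad B^e_{n+p}=(\nu^e)'_p+B_p^{e+1},\qquad B^e_{n+p}=\rho_p^e+B^{e+1}_p.\tag{7.2}$$
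In particular, $\rho^e=(\nu^e)'$. Condition (O) also gives
$$A_p^{e+1}>0\ \Rightarrow\ \nu_p^e=n,\qquad B_p^{e+1}>0\ \Rightarrow\ (\nu^e)'_p=n.\tag{7.3}$$

*Step 4: a partition.* By descending induction on $e$, we construct Young diagrams $\lambda^e$ whose first $n$ rows have lengths $A^e_{n+p}$ and whose first $n$ columns have lengths $B^e_{n+p}$. For large $e$ take $\lambda^e=\varnothing$. Given $\lambda^{e+1}$, let $\lambda^e$ be the disjoint union of four sets of cells:
$$\nu^e,\qquad\{(p,n+t):p\le n,\ 1\le t\le A^{e+1}_p\},\qquad\{(n+t,p):p\le n,\ 1\le t\le B_p^{e+1}\},\qquad\lambda^{e+1}+(n,n).$$
This is a Young diagram, by (7.3) and the inequalities
$$A^{e+1}_1\ge\dots\ge A^{e+1}_{n+1}=\lambda_1^{e+1},\qquad B^{e+1}_1\ge\dots\ge B^{e+1}_{n+1}=(\lambda^{e+1})'_1.$$
It has the required rows and columns by (7.2).

The partition $\lambda^0$ determines all the $\lambda^e$, $\nu^e$, $A^e$ and $B^e$, and hence the whole array. Moreover, the sum of the exponents of the generators with $r\ge e+1$ is
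$$|\nu^e|+\sum_{p=1}^n(A_p^{e+1}+B_p^{e+1})=|\lambda^e|-|\lambda^{e+1}|.$$
Summing over $e\ge0$ shows that the loop degree of $\mathbf m$ is $|\lambda^0|$. ∎

**Lemma 7.2.** *For every $\zeta\in\mathbb C^\times$, the elements $z_1,z_2,\dots$ are algebraically independent in $\widehat U/(K-\zeta)\widehat U$.*

*Proof.* Fix $d$, and choose $N$ with $nN\ge d+2$. Pull back $N$ Verma modules along $\operatorname{ev}$, with parameters $\xi_1,\dots,\xi_{nN}$ in all, and take their tensor product. Both $K$ and $z(u)$ are group-like. So $K$ acts by $\prod\xi_a$, and $z(u)$ acts by the product (1.4) in the $nN$ variables $x_a=\xi_a^2$.

By Corollary 4.2, it suffices to show that $\pi_1,\dots,\pi_d$ are algebraically independent on the hypersurface $\prod\xi_a=\zeta$. Choose a point of this hypersurface at which the numbers $x_a+x_a^{-1}$, for $a\le d+1$, are distinct. We have
$$\frac{\partial\pi_k}{\partial\log\xi_a}=2k(x_a^k+x_a^{-k}).$$
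So the Jacobian of $(\log\prod\xi_a,\pi_1,\dots,\pi_d)$ with respect to $\log\xi_1,\dots,\log\xi_{d+1}$ is a nonzero multiple of the Vandermonde determinant of these numbers. The values of $(\pi_1,\dots,\pi_d)$ on the hypersurface therefore contain a nonempty open subset of $\mathbb C^d$. ∎

**Proof of Theorem B.** Put $\mathcal K=\mathbb C[K^{\pm1}]$. By Proposition 2.2, $\widehat U$ is a free $\mathcal K$-module. Let $Z_d$ be the $\mathcal K$-module of central elements of loop degree at most $d$, and let $P_d$ be the number of partitions of size at most $d$.

Projection onto the span of the admissible monomials is $\mathcal K$-linear. It is injective on $Z_d$, because it preserves the top degree part of a central element. By Proposition 7.1,
$$\operatorname{rank}_{\mathcal K}Z_d\le P_d.$$

By (K4), $z_r$ has loop degree at most $r$. So the $P_d$ products $z_\lambda=z_{\lambda_1}z_{\lambda_2}\cdots$ with $|\lambda|\le d$ lie in $Z_d$. They are independent over $\mathcal K$: a relation with coprime coefficients would contradict Lemma 7.2. Hence every $c\in Z_d$ satisfies a relation
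$$g(K)\,c=\sum_{|\lambda|\le d}g_\lambda(K)\,z_\lambda,$$
where $g\ne0$, and where $g$ and the $g_\lambda$ have no common zero in $\mathbb C^\times$.

If $g(\zeta)=0$ for some $\zeta\in\mathbb C^\times$, then Lemma 7.2 gives $g_\lambda(\zeta)=0$ for all $\lambda$, a contradiction. So $g$ is a unit of $\mathcal K$, and $c\in\sum_\lambda\mathcal Kz_\lambda$. Thus the $z_\lambda$ form a $\mathcal K$-basis of $Z(\widehat U)$. ∎

## References

- [CG] H. Chen, N. Guay, *Twisted affine Lie superalgebra of type Q and quantization of its enveloping superalgebra*, Math. Z. 272 (2012).
- [DP] A. Das, S. Pattanayak, *A Newton identity and finite-rank reconstruction for the queer Lie superalgebra*, arXiv:2608.17431.
- [GJKK] D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kim, *Highest weight modules over quantum queer superalgebra $U_q(\mathfrak q(n))$*, arXiv:0906.0265.
- [IRS] M. S. Im, S. Reif, V. Serganova, *Grothendieck rings of periplectic Lie superalgebras*, arXiv:1906.01948.
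- [JLM] N. Jing, M. Liu, A. Molev, *Eigenvalues of quantum Gelfand invariants*, arXiv:2312.13815.
- [JN] A. Jones, M. Nazarov, *Affine Sergeev algebra and $q$-analogues of the Young symmetrizers for projective representations of the symmetric group*, Proc. London Math. Soc. 78 (1999).
- [LLZ] Z. Li, M. Liu, J. Zhang, *Super $q$-immanants and the center of the reflection equation algebra*, arXiv:2611.40758.
- [LMZ] M. Liu, A. Molev, J. Zhang, *Central elements and evaluation map for the quantum queer superalgebras*, arXiv:2512.06724.
- [LWY] Y. Luo, Y. Wang, Y. Ye, *On the Harish-Chandra homomorphism for quantum superalgebras*, Comm. Math. Phys. (2022).
- [LY] L. Luo, S. Yu, *Submatrices of character tables and centers of ordinary and queer $q$-Schur superalgebras*, arXiv:2611.20015.
- [N] M. Nazarov, *Yangian of the queer Lie superalgebra*, Comm. Math. Phys. 208 (1999).
- [O] G. Olshanski, *Quantized universal enveloping superalgebra of type Q and a super-extension of the Hecke algebra*, Lett. Math. Phys. 24 (1992).
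- [Sa] A. Savage, *The quantum isomeric supercategory*, arXiv:2207.03254.
- [Se] A. Sergeev, *The centre of enveloping algebra for Lie superalgebra $Q(n,\mathbb C)$*, Lett. Math. Phys. 7 (1983).
- [SV] A. Sergeev, A. Veselov, *Grothendieck rings of basic classical Lie superalgebras*, arXiv:0704.2250.
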